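\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\p}{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title[Almost homogeneous normal surfaces]{Complex Lie group actions with an open orbit on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
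We classify the normal complex surfaces on which a complex Lie group acts holomorphically with an open orbit. The surfaces need not be algebraic, compact or Stein. Apart from complex tori, they all arise from twelve explicit families by blowing up fixed points, passing to invariant open subsets and contracting curves. We list the Stein ones by their Dolgachev--Pinkham--Demazure presentations. This contains the classification of Flenner and Zaidenberg for algebraic groups acting on normal affine surfaces, and yields further surfaces even in the affine case.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Extending work of Gizatullin \cite{Gi}, Popov \cite{Po} and Bertin \cite{Be}, Flenner and Zaidenberg \cite{FZ2} described the normal affine surfaces on which an algebraic group acts with an open orbit. They reduce the problem to $\C^*$-surfaces with a homogeneous locally nilpotent derivation. Their main theorem \cite[Theorem 3.22]{FZ2} concerns the hyperbolic $\C^*$-surface given, via the Dolgachev--Pinkham--Demazure (DPD) construction, by two $\Q$-divisors $D_\pm$ on an affine curve $C$. A locally nilpotent derivation of degree $e>0$ exists on it exactly when $C$ is the line, the fractional part $\{D_+\}$ has at most one point in its support, and $e$ satisfies a congruence and finitely many inequalities.

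In this paper we remove the hypotheses that the surface be affine and that the surface, the group or the action be algebraic. By a \emph{surface} we mean a connected normal complex space of dimension $2$ with countable topology. We call it \emph{almost homogeneous} if a complex Lie group acts on it holomorphically with an open orbit. The results are as follows.

\smallskip

\emph{General case} (Theorem \ref{main}): \emph{A surface is almost homogeneous if and only if it is a complex torus or is derived from one of the standard models of Definition \ref{models}.} These form twelve families, of rational, ruled, Hopf and elliptic surfaces. To derive a surface from a model one blows up fixed points, possibly infinitely often, takes an invariant open subset and contracts curves (Definition \ref{derived}).

\smallskip

\emph{Stein case} (Theorem \ref{stein}): Call a pair $(C,D_+)$ \emph{Euclidean} if, up to isomorphism and up to adding an integral divisor, it is one of
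\[
\Bigl(\C,\,-\frac{e'}{d}[0]\Bigr),\qquad (\C^*,\,0),\qquad
\Bigl(\C,\,-\frac12[1]-\frac12[-1]\Bigr).
\]
\emph{The almost homogeneous Stein surfaces are the quotients of $\C^2$ by small finite groups of monomial matrices, the parabolic $\C^*$-surfaces with $(C,D_+)$ Euclidean, and the hyperbolic $\C^*$-surfaces with $(C,D_+)$ Euclidean for which the nonzero coefficients of $D_++D_-$ are bounded away from $0$.} Here $D_-$ may have infinite support. In the parabolic and hyperbolic cases we also find all complete holomorphic vector fields of positive degree (Theorem \ref{pairs}). They form three series, and the first one gives back the theorem of Flenner and Zaidenberg (Remark \ref{recover}). An almost homogeneous Stein surface $V$ is algebraic as soon as $H^2(V,\Z)$ has finite rank (Corollary \ref{alg}).

\smallskip

In the algebraic category the results of \cite{FZ2} were extended to torus actions of complexity one by Liendo \cite{Li} and Langlois--Liendo \cite{LL}. In the analytic category two special cases of our problem are classical. Smooth compact surfaces were treated by Potters \cite{Pot}, and homogeneous surfaces by Huckleberry--Livorni \cite{HL} and Oeljeklaus--Richthofer \cite{OR}. McKay \cite{McK} lists all transitive actions, and in particular the open orbits that occur below. Flows on Stein surfaces were studied by Suzuki \cite{Su}. Kaliman, Kutzschebauch and Leuenberger \cite{KKL} classify the affine surfaces on which the flows of all complete algebraic vector fields generate a group having an orbit with finite complement. Mar\'in and Nicolau \cite{MN} give normal forms for two-dimensional Lie algebras of birationally integrable fields on projective surfaces.

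In our setting there is no compactification to work with, and the natural coordinates of the open orbit could a priori have essential singularities along its boundary. We control them by using that a punctured neighbourhood of a boundary curve must inject into the open orbit. The idea that univalence restricts the local form of a flow underlies Rebelo's theory of semicomplete vector fields \cite{Re1, GR}. See \cite{FRR} for commuting pairs, and \cite{Re2} for saddle-nodes, which are related to Lemma \ref{irregular}. We do not use the results of these papers.

Section 1 reduces the problem to groups of dimension $2$. Section 2 gives normal forms along a boundary curve, and Section 3 assembles them into the classification. Stein surfaces are treated in Section 4, and Section 5 contains examples.

\section{Lie group actions and complete vector fields}

The following reduction is the analogue of \cite[Proposition 2.10]{FZ2}.

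\begin{prop}\label{two}
On every almost homogeneous surface, some connected complex Lie group of dimension $2$ acts with an open orbit.
\end{prop}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of vector fields given by the action. Collinearity, $X\wedge Y\equiv0$, is an equivalence relation on $\mathfrak g\setminus\{0\}$ with more than one class. The Borel subalgebras cover $\mathfrak g$, and any two of them have a nonzero intersection. Hence some Borel subalgebra $\mathfrak b$ meets two classes. By Lie's theorem $\mathfrak b$ has a one-dimensional ideal $\C X$. Choose $Y\in\mathfrak b$ not collinear with $X$. The subgroup with Lie algebra $\C X+\C Y$ has an open orbit.
\end{proof}

\begin{nota}\label{setup}
Let $G$ be a simply connected group of dimension $2$ acting on a surface $V$ with an open orbit $\Omega$. We identify $G$ with $\C^2$ so that the left translations are generated by
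\[
X=\p_b,\qquad Y=\p_a+\eps b\,\p_b,
\]
where $\eps=0$ if $G$ is commutative and $\eps=1$ otherwise. Then $\Omega=G/\Gamma$ for a discrete group $\Gamma$ of right translations
\[
(\alpha,\beta):\ (a,b)\longmapsto(a+\alpha,\ b+\beta e^{\eps a}).
\]
Let $W\to V$ be the resolution of singularities obtained by successive normalized blowups of singular points. The action lifts to $W$. The set $\{X\wedge Y\ne0\}\subseteq W$ is connected, so it equals $\Omega$. Its complement $E$ is empty or a curve, and $X$, $Y$ are tangent to every irreducible component $F$ of $E$. The forms
\[
da,\qquad \theta=db-\eps b\,da
\]
are dual to $Y,X$. They are therefore meromorphic on $W$, and $da\wedge\theta$ has a pole along every $F$.

A \emph{chart along $F$} is a small bidisc $U$ with coordinates $(x,y)$ around a general point $p\in F$, such that $E\cap U=\{y=0\}$. Lifting $U^*=U\setminus E$ to $G$ we get multivalued functions $a,b$ on $U^*$, with a monodromy $\gamma\in\Gamma$ around $F$. Since $U^*\subseteq\Omega$, \emph{the map $(a,b)$ is injective modulo $\Gamma$}.
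\end{nota}

We use two standard facts without further mention. A closed meromorphic $1$-form on $U$ with poles only along $F$ has a primitive $\rho\log y+h$ with $\rho\in\C$ and $h$ meromorphic. By Levi's extension theorem, a meromorphic function on $\Omega$ that is meromorphic in one chart along each component of $E$ is meromorphic on $W$.

\begin{lem}\label{glue}
Let $\Gamma_0\subseteq\Gamma$, and let $N$ be a smooth $G$-surface consisting of the open orbit $G/\Gamma_0$ and of one-dimensional orbits. Suppose that at one point of each of the latter the covering $G/\Gamma_0\to\Omega$ extends to a local biholomorphism into $W$. Then it extends to an equivariant local biholomorphism $f:N\to W$.

If moreover $\Gamma_0$ is normal in $\Gamma$ and the action of $\Gamma/\Gamma_0$ extends to $N$, then this action is free and properly discontinuous, and $f$ identifies $N/\Gamma$ with an open subset of $W$.
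\end{lem}

\begin{proof}
The first claim follows by translating the local extensions by $G$. If $f(q)=f(q')$, then $f$ gives an isomorphism of germs $(N,q)\to(N,q')$. On the open orbit it agrees locally with elements of $\Gamma/\Gamma_0$. The complement of a curve in a ball is connected, so it agrees with a single element. Thus the fibres of $f$ are the orbits of $\Gamma/\Gamma_0$. The rest follows since $f$ is locally injective and $W$ is Hausdorff.
\end{proof}

\begin{defi}\label{derived}
Let $M$ be a smooth $G$-surface with an open orbit. Consider a finite or infinite sequence $M=M_0\leftarrow M_1\leftarrow\cdots$, where $M_{i+1}$ is the blowup of a $G$-fixed point $p_i\in M_i$. Let $W_i\subseteq M_i$ be nonempty $G$-stable open subsets with $p_i\notin W_i$ and $W_i\subseteq W_{i+1}$, and put $W'=\bigcup W_i$. A surface $V$ is \emph{derived from $M$} if there is a proper modification $W'\to V$ for some such $W'$.
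\end{defi}

The curves contracted by $W'\to V$ are compact with negative self-intersection, so the connected group $G$ preserves them. Hence $G$ acts on $V$ with an open orbit. Conversely, we have the following criterion.

\begin{prop}\label{tower}
In Notation \ref{setup}, suppose that an equivariant isomorphism of $\Omega$ onto the open orbit of $M$ extends to a meromorphic map $W\dashrightarrow M$. Then $V$ is derived from $M$.
\end{prop}

\begin{proof}
The points of indeterminacy are isolated, hence fixed. Blowing them up repeatedly we obtain an equivariant proper modification $W'\to W$ and a holomorphic map $\varphi_0:W'\to M_0$.

Suppose that $\varphi_i:W'\to M_i$ has been constructed, and let $W_i\subseteq W'$ be the set where its Jacobian does not vanish. As $\varphi_i$ is injective on the dense set $\Omega$, a fibre that meets $W_i$ is a single point. So $W_i$ embeds into $M_i$. For the same reason $\varphi_i$ cannot ramify along a curve that it does not contract. Hence a component $F$ of $W'\setminus W_i$ is contracted to a fixed point $p_i\notin W_i$.

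The map $\varphi_i$ lifts to the blowup $M_{i+1}$ of $p_i$ by the usual argument (cf.\ \cite[Chapter II]{Bea}). Indeed, suppose that the lift is indeterminate at $q\in\varphi_i^{-1}(p_i)$. Resolving it, we find a curve $R$ over $q$ that maps onto the exceptional curve, and the resolved map is a local biholomorphism at a general point of $R$. Since $q\notin W_i$, some local coordinate at $p_i$ pulls back into $\mathfrak m_q^2$. It then vanishes to order at least $2$ along $R$ but to order $1$ along the exceptional curve, a contradiction.

The order of the Jacobian drops along $F$ and increases nowhere. Enumerate the components of $W'\setminus\Omega$, and always take for $F$ the first one along which this order is positive. The components form a locally finite family, so $W'=\bigcup W_i$.
\end{proof}

\section{The boundary of the open orbit}

We keep Notation \ref{setup} and work in a chart along a component $F$ of $E$.

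\subsection{Commutative case}

\begin{lem}\label{comm}
Let $\eps=0$ and $\Gamma\ne0$. There are linear coordinates $(a,b)$ on $G$, with $\gamma_F:=(2\pi i,0)\in\Gamma$, that have the following property. Put $u=e^a$, so that $G/\Z\gamma_F=\C^*\times\C$. Then the covering $\C^*\times\C\to\Omega$ extends to a local biholomorphism $N_F\to W$ sending the added curve into $F$, where $N_F$ is one of the surfaces
\begin{enumerate}
\item[(S)] $\C^2$ with coordinates $(u,b)$;
\item[(U$_0$)] $\C^*\times\pP^1$ with coordinates $(u,b)$;
\item[(U$_k$)] $\C^2\setminus\{0\}$ with coordinates $(u,bu^k)$, where $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_F=\gamma$ if $\gamma\ne0$, and let $\gamma_F$ be any nonzero element of $\Gamma$ otherwise. Choose coordinates with $\gamma_F=(2\pi i,0)$. Then $b$ is meromorphic on $U$, we have $a=\rho\log y+h$ with $\rho\in\{0,1\}$ and $h$ meromorphic, and $(u,b)$ is injective on $U^*$. In each of the three surfaces the added curve is one orbit. By Lemma \ref{glue} it suffices to show that the indicated functions are local coordinates at $p$.

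Suppose that $b$ is holomorphic. It is not constant on $F$, since $\p_b$ is tangent to $F$. So we may take $x=b-b(p)$. The function $u=y^\rho e^h$ is injective on the punctured discs $x=\mathrm{const}$, and so has no essential singularity there. Hence $h$ is holomorphic. As $da\wedge db$ has a pole, $\rho=1$. This is case (S).

Otherwise we may assume that $b=y^{-k}$ with $k\ge1$. On each disc $y=\mathrm{const}$ the function $a$ is univalent, and its image contains no disc of radius greater than $\pi$. By Koebe's one-quarter theorem $\p a/\p x$ is bounded near $p$. Thus the polar part of $h$ is a polynomial $Q(1/y)$ with constant coefficients. Let $\zeta^k=1$, $\zeta\ne1$. The points $(0,y)$ and $(0,\zeta y)$ have the same $b$, so the meromorphic function $h(0,\zeta y)-h(0,y)+\rho\log\zeta$ omits the values in $2\pi i\Z$. Hence it has no pole. It follows that $Q(1/y)=P(b)$ for a polynomial $P$ with $P(0)=0$, and
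\[
a=P(b)+\rho\log y+h_0,\qquad h_0\ \text{holomorphic}.
\]
The field $\p_a$ kills $y$ and satisfies $\p_ah_0=1$. So we may take $x=h_0-h_0(p)$. Applying $\p_b$ gives
\[
0=P'(b)+\rho\,\p_b(y)/y+\p_b(x).
\]
The last two terms are holomorphic, so $P$ is linear. Replacing $a$ by $a-P(b)$ we obtain $u=\mathrm{const}\cdot e^xy^\rho$. If $\rho=0$, injectivity forces $k=1$, which is case (U$_0$). If $\rho=1$, then $bu^k=\mathrm{const}\cdot e^{kx}$, which is case (U$_k$).
\end{proof}

\subsection{Non-commutative case}

Let $\eps=1$ and put $c=e^{-a}b$. In the coordinates $(a,c)$ we have
\[
X=e^{-a}\p_c,\quad Y=\p_a,\quad \theta=e^a\,dc,\qquad
(\alpha,\beta):\ (a,c)\longmapsto\bigl(a+\alpha,\ e^{-\alpha}(c+\beta)\bigr).
\]
We may add a constant to $c$, which conjugates $\Gamma$, and we may rescale $c$, which rescales $X$. We put
\[
\Lambda=\{\beta\in\C\mid(0,\beta)\in\Gamma\}
\]
and distinguish three cases, according to the order of the pole of $da$.

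\begin{lem}\label{nopole}
Suppose that $da$ is holomorphic along $F$. Then either $\Lambda=0$ and $(a,1/b)$ are local coordinates at $p$, or $\Lambda=\lambda\Z\ne0$ and $(a,e^{2\pi ic/\lambda})$ are local coordinates at $p$.
\end{lem}

\begin{proof}
Since $Ya=1$, we may take $x=a-a(p)$. The form $dc$ is meromorphic and has a pole. Write $c=\kappa\log y+h$ with $h$ meromorphic; then $2\pi i\kappa\in\Lambda$. On the punctured discs $x=\mathrm{const}$ the function $c$ is injective modulo $\Lambda$. If $\Lambda=0$, then $\kappa=0$ and $c$ has a simple pole.

If $\Lambda\ne0$, let $\lambda=2\pi i\kappa$ when $\kappa\ne0$, and let $\lambda$ be any nonzero element of $\Lambda$ otherwise. The function $e^{2\pi ic/\lambda}$ is single-valued and injective on the punctured discs. Hence $h$ is holomorphic, and so $\kappa\ne0$. A punctured disc is then mapped onto a neighbourhood of an end of $\C/\lambda\Z$. Such a neighbourhood injects into $\C/\Lambda$ only if $\Lambda=\lambda\Z$.
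\end{proof}

\begin{lem}\label{simple}
Suppose that $da$ has a simple pole along $F$. Then in suitable coordinates, where $x$ need not vanish at $p$,
\begin{equation}\label{nf}
a=\rho\log y,\qquad c=c_0+\kappa\log y+y^{-\rho-k}x .
\end{equation}
Here $\rho\ne0$, $k\in\Z_{\ge0}$, and $\kappa=0$ unless $\rho+k\in\Z_{\ge0}$. If $\Lambda\ne0$, then $\rho\in\Q$ and $\rho+k\le0$.
\end{lem}

\begin{proof}
Choose $y$ with $a=\rho\log y$. Integrating the closed form $dc=y^{-\rho}\theta$ term by term we get
$c=c_0+\kappa\log y+y^{-\rho}h$, with $h$ meromorphic and with $\kappa=0$ unless $\rho\in\Z$. From $Xa=0$ and $Xb=1$ we obtain $X=(\p h/\p x)^{-1}\p_x$. This field is holomorphic, so $\p h/\p x$ is $y^{-k}$ times a unit, with $k\ge0$. After a change of $x$ we have $h=\varphi(y)+y^{-k}x$, where $\varphi$ is a Laurent polynomial with exponents less than $-k$. Now $Yc=0$ and $Yy=y/\rho$ give
\[
\rho\,Yx=(\rho+k)x-\kappa y^{\rho+k}-y^k(y\varphi'-\rho\varphi).
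\]
The left side is holomorphic. The last term involves only negative powers of $y$, and $y^{\rho+k}$ is not among them. Hence $\kappa y^{\rho+k}$ is holomorphic and $\varphi$ is a multiple of $y^\rho$, which we absorb into $c_0$.

Let $\Lambda\ne0$. Since $\gamma$ normalizes $\Lambda$, the number $e^{2\pi i\rho}$ is a root of unity. On the discs $y=\mathrm{const}$ the function $c$ is injective modulo $\Lambda$, so $y^{-\rho-k}$ is bounded.
\end{proof}

\begin{lem}\label{irregular}
Suppose that $da$ has a multiple pole along some component of $E$. Then $\Gamma$ is trivial. After adding a suitable constant to $c$, the function $b=e^ac$ is meromorphic along all such components.
\end{lem}

\begin{proof}
Let $da$ have a pole of order $m+1\ge2$ along $F$.

\emph{Step 1: $Y$ does not vanish identically on $F$.} Otherwise $Y=y(f\p_x+g\p_y)$ with $f,g$ holomorphic. The divergence of $Y$ with respect to $da\wedge\theta$ equals $1$. If this form has a pole of order $n$, the divergence restricts to $(1-n)g$ on $F$. So $g$ does not vanish on $F$. Then $Ya$ has a pole of order $m$, whereas $Ya=1$.

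We may therefore assume that $Y=\p_x$. On the transversal $T=\{x=0\}$ we can normalize $y$ so that $a=y^{-m}+\rho\log y$. Moreover $\theta|_T=\phi(y)\,da|_T$ with $\phi$ meromorphic, and $\phi\ne0$ because $\theta(Y)=0$.

\emph{Step 2: tails.} Put $S_R=\{s\in\C\mid \operatorname{Re}s>R\ \text{or}\ |\operatorname{Im}s|>R\}$. By a \emph{tail} at $p$ we mean a holomorphic map $S_R\to G$ of the form $s\mapsto(s,b(s))$, for some large $R$, whose image in $\Omega$ is a point $(0,y(s))\in T$ with $s^{1/m}y(s)$ tending to a nonzero limit as $s\to\infty$. Tails exist. Indeed, the equation $\eta-(\rho/m)\log\eta=s$ for $\eta=y^{-m}$ can be solved on $S_R$ by iteration, with $\eta/s\to1$.

Along a tail we have
\begin{equation}\label{ode}
b'(s)-b(s)=\phi(y(s))\sim r s^\tau\qquad(r\ne0,\ \tau\in\Q).
\end{equation}
Hence
\[
b(s)=c_0e^s+b_0(s),\qquad b_0(s)=-\int_0^\infty e^{-t}\phi(y(s+t))\,dt .
\]
We call $c_0$ the \emph{constant} of the tail. The function $b_0$ has polynomial growth on $S_R$. By dominated convergence, $b_0(s)\sim-rs^\tau$ as $s\to\infty$ with $|\arg s|\le3\pi/4$. An element $(\alpha,\beta)\in\Gamma$ sends a tail with constant $c_0$ to a tail with constant $e^{-\alpha}(c_0+\beta)$.

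\emph{Step 3: all tails have the same constant, even along different components.} Let $b_1,b_2$ be tails at $p_1,p_2$ with constants $c_1\ne c_2$. For $x$ outside a discrete subset of $\C$ we have, in the above sector,
\[
e^xb_1(s-x)-b_2(s)=(c_1-c_2)e^s+r's^{\tau'}(1+o(1)),\qquad r'\ne0 .
\]
Put $\sigma_n=2\pi in+\tau'\log(2\pi in)+\log\bigl(r'/(c_2-c_1)\bigr)$. At $s=\sigma_n+z$ the right side, divided by $r'\sigma_n^{\tau'}$, tends to $1-e^z$ locally uniformly in $z$. By Hurwitz's theorem it has zeros $s_n\to\infty$.

The flow of $Y$ is $(a,b)\mapsto(a+x,e^xb)$. So $\exp(xY)$ maps the point of the first tail with parameter $s_n-x$ to the point of the second with parameter $s_n$. Passing to the limit in $W$ gives $\exp(xY)p_1=p_2$. This holds for a dense set of $x$, which contradicts $Y(p_1)\ne0$.

We translate $c$ so that all constants vanish. By Step 2 we then have $\Gamma\subseteq\C\times\{0\}$.

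\emph{Step 4: $\Gamma$ is trivial.} Let $(\alpha,0)\in\Gamma$ with $\alpha\ne0$ and $\operatorname{Re}\alpha\ge0$, and fix a tail. As $s\to+\infty$, the function $e^xb(s+\alpha-x)/b(s)$ tends to $e^x$ uniformly for small $x$. So it takes the value $1$ at some point $x=x(s)\to0$. This means that $(x,y(s+\alpha-x))$ and $(0,y(s))$ are the same point of $U^*$. Thus $x=0$ and $y(s+\alpha)=y(s)$ for large real $s$, and hence on a right half-plane. This is impossible, since $y(s)$ is nonzero and tends to $0$.

\emph{Step 5.} Now $\rho=0$, and $b$ is single-valued on $T\setminus\{p\}$. Every branch of $y=s^{-1/m}$ gives a tail, on which $b=b_0$ has polynomial growth. Integrating \eqref{ode} along vertical segments of bounded length extends this bound to the remote part of the half-strip $\C\setminus S_R$. Hence $b(0,y)$ is meromorphic, and so is $b(x,y)=e^xb(0,y)$.
\end{proof}

\section{Classification of almost homogeneous surfaces}

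\begin{defi}\label{models}
A \emph{standard model} is the minimal resolution $M$ of a quotient $N/\Delta$, with the action generated by the complete fields $X,Y$ in the table below. Here $(z,w)$ are coordinates on $N$, and $n\ge1$, $\mu\in\C$, $\eps\in\{0,1\}$. The Hirzebruch surface $\Sigma_n$ has the charts $(z,w)$ and $(1/z,w/z^n)$, and $K$ is an elliptic curve with flat coordinate $w$. The group $\Delta$ consists of automorphisms of $N$ of the indicated form that preserve $X$ and $Y$.
\[
\begin{array}{r|l|l|l|l}
 & N & X & Y & \text{elements of }\Delta\\ \hline
1 & \pP^1\times\pP^1 & \p_w & \p_z+\eps w\p_w & \mathrm{id}\\
2 & \pP^1\times\pP^1 & \p_w & z\p_z+\mu w\p_w & \mathrm{id}\\
3 & \pP^1\times\pP^1 & w\p_w & z\p_z & \mathrm{id}\\
4 & \Sigma_n & \p_w & z\p_z+(nw+z^n)\p_w & \mathrm{id}\\
5 & \C\times\pP^1 & e^zw\p_w & \p_z & \mathrm{id}\\
6 & \C\times\pP^1 & z^nw\p_w & z\p_z+\mu w\p_w & \mathrm{id}\\
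7 & \C\times\pP^1 & z^nw\p_w,\ n\text{ odd} & z\p_z & \mathrm{id},\ (-z,1/w)\\ \hline
8 & \C\times\pP^1 & \p_w & \p_z+\eps w\p_w & (z+\alpha,\,w+\beta e^{\eps z})\\
9 & \C\times\pP^1 & w\p_w & \p_z & (z+\alpha,\,\beta w)\\
10 & \C^2\setminus\{0\} & w\p_w & z\p_z & (\alpha z,\,\beta w)\\
11 & \C^2\setminus\{0\} & z^n\p_w & z\p_z+\mu w\p_w & (\alpha z,\,\alpha^nw+\beta z^\mu)\\
12 & \C\times K & z^n\p_w & z\p_z+\mu\p_w & (\alpha z,\,\alpha^nw+\beta)
\end{array}
\]
In rows 8 and 9, $\alpha$ maps $\Delta$ isomorphically onto a lattice in $\C$, so that $M$ is ruled over an elliptic curve. In rows 10 and 11, $\Delta$ acts freely and properly discontinuously with compact quotient, so that $M$ is a Hopf surface. In row 12, $\Delta$ is finite. By a lattice in $\C$ we always mean one of rank $2$.
\end{defi}

\begin{thm}\label{main}
A normal complex surface is almost homogeneous if and only if it is a complex torus or is derived from a standard model.

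Moreover, every non-transitive action with an open orbit of a connected two-dimensional complex Lie group arises in this way, the fields $X,Y$ of the model being a basis of its Lie algebra.
\end{thm}

The `if' part was noted after Definition \ref{derived}. For the converse, Proposition \ref{two} allows us to use Notation \ref{setup}. In \S\S\ref{sc}--\ref{snc} we assume that $E\ne\emptyset$. By Proposition \ref{tower} it suffices to identify $\Omega$ with the open orbit of a model by a map that is meromorphic on $W$.

\subsection{Commutative case}\label{sc}
If $\Gamma=0$, then $a,b$ are meromorphic on $W$ and we get row 1. Let $\Gamma\ne0$. We say that a component of $E$ has type S or type U according to Lemma \ref{comm}. In type S the surface $N_F$ depends only on $\gamma_F$, because replacing $a$ by $a+\lambda b$ multiplies $u$ by a unit.

\smallskip
\emph{Case 1: $\Gamma$ has rank $1$.} Fix coordinates $(a_0,b)$ with $\Gamma=\Z(2\pi i,0)$, and put $u_0=e^{a_0}$. Along a component of type S, the functions $b$ and $u_0e^{-\lambda b}$ are meromorphic for every $\lambda\in\C$.

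For a component $F$ of type U there is $\lambda_F$ such that $u_0e^{-\lambda_Fb}$ is an integral power of the function $u$ of Lemma \ref{comm}. The form of $N_F$ shows that, for a certain $r_F\in\Q$, every sequence in $\Omega$ with $b\to\infty$ and
\begin{equation}\label{seq}
\log|u_0|=\operatorname{Re}(\lambda_Fb)+r_F\log|b|
\end{equation}
has a subsequence converging to a point of the one-dimensional orbit in $F$. Suppose that $\lambda_F\ne\lambda_{F'}$ for two components of type U. The difference of the right sides of \eqref{seq} changes sign on every large circle $|b|=\mathrm{const}$. So some sequence satisfies \eqref{seq} for both $F$ and $F'$. It has a subsequence with two different limits, which is absurd.

Hence one value of $\lambda$ makes $z=u_0e^{-\lambda b}$ and $w=b$ meromorphic on $W$. This is row 2 with $\mu=0$.

\smallskip
\emph{Case 2: $\Gamma$ has rank at least $2$, and some $F$ has type U.} By Lemma \ref{glue} the infinite group $\Gamma/\Z\gamma_F$ acts freely and properly discontinuously on the added curve $\C^*\subseteq N_F$. So one of its elements multiplies $u$ by a number of modulus different from $1$. Then $N_F/\Gamma$ is compact, and hence equals $W$. This is row 8 in case (U$_0$), and row 11 with $n=\mu=k$ in case (U$_k$).

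\smallskip
\emph{Case 3: $\Gamma$ has rank at least $2$, and all components have type S.} By Lemma \ref{glue}, $\Gamma/\Z\gamma_F$ embeds as a discrete subgroup of the $b$-line. So $\Gamma\cap\C\gamma_F=\Z\gamma_F$, and the rank is $2$ or $3$. In rank $2$ we have $\Omega\cong\C^{*2}$. Its characters have the form $u^je^{\lambda b}$ and so are meromorphic along every $F$. This is row 3.

In rank $3$, $N_F/\Gamma$ is a line bundle over an elliptic curve with zero section $F$. It is open in a model of row 9. The surface $\Omega$ is homeomorphic to $(S^1)^3\times\R$, and $F$ compactifies one of its two ends. Each component of $E$ is a single compact orbit, so different components are disjoint and compactify different ends. Thus either $W=N_F/\Gamma$, or $W=\Omega\cup F\cup F'$ is compact and $\gamma_{F'}\ne\gamma_F$.

In the latter case, if $\gamma_{F'}=-\gamma_F$, then $W$ is a model of row 9. Otherwise $\gamma_F,\gamma_{F'}$ form a basis of $\C^2$. Lemma \ref{glue} with $\Gamma_0=\Z\gamma_F+\Z\gamma_{F'}$ and $N=\C^2\setminus\{0\}$ then shows that $W$ is a model of row 10. (Compare Enoki's theorem on compactifications of such line bundles, recalled in \cite[Theorem 2.1.2]{AD}.)

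\subsection{Non-commutative case}\label{snc}
If $\Gamma$ is trivial, then $da$ has no simple poles. By Lemmas \ref{nopole} and \ref{irregular} we may assume that $a,b$ are meromorphic on $W$, which is row 1.

Let $\Gamma$ be nontrivial. By Lemma \ref{irregular} every component of $E$ is as in Lemma \ref{nopole} or Lemma \ref{simple}. We shall use that a holomorphic function on $U^*$ bounded by a power of $|y|$ is meromorphic.

If $\Lambda=0$, then $\alpha$ embeds $\Gamma$ into $\C$, so $\Gamma$ is commutative. If $e^\alpha=1$ on $\Gamma$, then $\Gamma$ is cyclic. Otherwise $\Gamma$ has a unique fixed point on the $c$-line. Moving it to $0$ makes $\Gamma$ a discrete subgroup of $\C\times\{0\}$. This leads to the first two cases.

\smallskip
\emph{Case 1: $\Gamma$ is generated by $(\alpha,\beta)$, where $\alpha\ne0$, and $\beta=0$ unless $e^\alpha=1$.} Put $\mu=\alpha/2\pi i$. The functions
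\[
z=e^{a/\mu},\qquad w=b-\frac{\beta}{\alpha}\,ae^a
\]
identify $\Omega$ with $\C^*\times\C$. By Lemmas \ref{nopole} and \ref{simple} they are meromorphic on $W$. We have
\[
X=\p_w,\qquad \mu Y=z\p_z+\Bigl(\mu w-\frac{\beta}{2\pi i}z^\mu\Bigr)\p_w .
\]
For $\beta=0$ this is row 2. For $\beta\ne0$ we choose the generator with $\mu>0$ and rescale $w$ to get row 4.

\smallskip
\emph{Case 2: $\Gamma$ is a lattice in $\C\times\{0\}$.} Here $\Omega=K\times\C$ with $K=\C/\Gamma$, and $b:\Omega\to\C$ is proper. If $da$ is holomorphic along some component, then $W=K\times\pP^1$ by Lemmas \ref{nopole} and \ref{glue}. This is row 8.

Otherwise \eqref{nf} holds in every chart. The function
$b=y^\rho(c_0+\kappa\log y)+y^{-k}x$ is single-valued, so $\kappa=0$, and $c_0=0$ unless $\rho\in\Z$. By properness $b$ has a pole.

Suppose that in some chart $\rho+k\ne0$ and $c_0y^{\rho+k}$ is holomorphic. Then $k\ge1$, and $z=y$, $w=by^k$ are local coordinates with
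\[
X=z^k\p_w,\qquad \rho Y=z\p_z+(\rho+k)w\p_w .
\]
Lemma \ref{glue} applies to $\Gamma_0=\langle\gamma\rangle$ and $N=\C^2\setminus\{0\}$. The lattice acts on $N$ by $(e^{\alpha/\rho}z,e^{k\alpha/\rho}w)$, with compact quotient. So $W$ is a model of row 11.

In the remaining case, in every chart either $\rho+k=0$, or $c_0\ne0$ and $\rho+k$ is a negative integer. Thus $\rho$ is a negative integer, and $c$ is holomorphic and not identically zero on $F$. Write $\Gamma\cap2\pi i\Z=2\pi in\Z$ with $n\ge1$. Then $n$ divides every $\rho$. The map $(z,w)=(e^{-a/n},c)$ identifies $\Omega$ with the open orbit of the Hopf surface
\[
M=(\C^2\setminus\{0\})/\Gamma,\qquad \alpha.(z,w)=(e^{-\alpha/n}z,\,e^{-\alpha}w),
\]
which is a model of row 11 with $\mu=0$.

Let $B$ be a small ball around any point $q\in E$. The group $H_1(B\setminus E,\Z)$ is generated by loops around the branches of $E$. Hence $z,w$ are single-valued on $B\setminus E$, and they extend holomorphically to $B$. The function $z$ vanishes exactly on $E$, and $w$ vanishes on no branch of $E$. If $w(q)=0$, the map $(z,w)$ is therefore finite, and so open, at $q$. Its image then contains two distinct $\Gamma$-equivalent points with $z\ne0$, contradicting the injectivity of $\Omega\to M$. So $w(q)\ne0$, and $\Omega\to M$ extends holomorphically to $W$.

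\smallskip
From now on $\Lambda\ne0$. For $(\alpha,\beta)\in\Gamma$ we have $e^\alpha\Lambda=\Lambda$, and so $e^{12\alpha}=1$. Hence the numbers $\alpha$ form a group $2\pi i\nu\Z$ with $\nu\in\Q_{\ge0}$. If $\nu>0$, then $\psi=e^{-a/\nu}$ is holomorphic on $W$, since $\rho<0$ in Lemma \ref{simple}.

\smallskip
\emph{Case 3: $\Lambda$ is cyclic.} We may assume that $\Lambda=2\pi i\Z$. Then $e^\alpha=\pm1$, so $2\nu\in\Z$.
\begin{itemize}
\item If $\nu=0$, put $z=-a$ and $w=e^c$. This gives row 5.
\item If $\nu=n\ge1$ is an integer, then $\Gamma$ is generated by $\Lambda$ and some $(2\pi in,\beta)$. Put $z=\psi$ and $w=\exp\bigl(c-\beta a/(2\pi in)\bigr)$. This gives row 6.
\item If $\nu=n/2$ with $n$ odd, we translate $c$ so that $\Gamma$ is generated by $\Lambda$ and $(a,c)\mapsto(a+\pi in,-c)$. Put $z=e^{-a/n}$ and $w=e^c$. This gives row 7.
\end{itemize}
For $\nu=0$ there are no simple poles of $da$, so in all three cases $z$ is bounded in every chart. By Lemmas \ref{nopole} and \ref{simple}, $w^{\pm1}$ are bounded by a power of $|y|$. So $z$ is holomorphic and $w$ is meromorphic on $W$ in the first two cases. In the third, $z^2$ is holomorphic and $w+w^{-1}$, $z(w-w^{-1})$ are meromorphic. In each case the map to the model is meromorphic.

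\smallskip
\emph{Case 4: $\Lambda$ is a lattice.} Put $K=\C/\Lambda$. By Lemma \ref{nopole} all charts are of the form \eqref{nf}, and so $\nu>0$.

Suppose that $\kappa\ne0$ in some chart. Then $\rho=-k$, and
\[
X=y^k\p_x,\qquad \rho Y=y\p_y-\kappa\p_x .
\]
Lemma \ref{glue} with $\Gamma_0=\langle\gamma\rangle$ gives a local biholomorphism $f:\C^2\to W$. It factors through $\C\times K$, where $y\in\C$ and $x\in K$. The function $\psi\circ f$ is a positive power of $y$, so $\C\times K\to W$ is proper and hence a finite covering. Thus $f$ is the universal covering, and $\langle\gamma\rangle$ is normal in $\Gamma$. Now $\gamma$ translates $(a,c)$ by $2\pi i(\rho,\kappa)$, and conjugation by $(\alpha,\beta)$ multiplies $\kappa$ by $e^{-\alpha}$. So $e^\alpha=1$ on $\Gamma$, and $\Gamma$ acts by $(y,x)\mapsto(e^{-\alpha/k}y,\,x+\mathrm{const})$. Therefore $W$ is a model of row 12.

Suppose that $\kappa=0$ in all charts. By \eqref{nf} some power of $\gamma$ is a central element $(2\pi in,0)$ with $n\ge1$. The finite group $\Delta=\Gamma/\langle\Lambda,(2\pi in,0)\rangle$ acts on $\C\times K$, with coordinates $z=e^{-a/n}$ and $w=c$, as in row 12 with $\mu=0$. We have $\Omega=(\C^*\times K)/\Delta$. By \eqref{nf} the inclusion $\Omega\to(\C\times K)/\Delta$ extends continuously, and so holomorphically, to every chart. The target is projective over the $\psi$-line, and $\psi$ is holomorphic on $W$. Hence the map is meromorphic on $W$.

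\subsection{Transitive case}\label{st}
Let $E=\emptyset$. We show that $V=G/\Gamma$ is a torus or is biholomorphic to the open orbit of a model.

Let $\eps=0$. If $\Gamma$ has a $\Z$-basis that is linearly independent over $\C$, we get rows 1--3. If $\Gamma$ is a lattice in a complex line, then $V=K\times\C$ occurs in row 8. In rank $3$, choose a primitive $\gamma_1\in\Gamma$ outside the complex line contained in $\R\Gamma$. Then $\Gamma/\Z\gamma_1$ is a lattice in $\C^2/\C\gamma_1$, which gives row 9. In rank $4$, $V$ is a torus.

Let $\eps=1$. If $\Lambda$ is not a lattice, the descriptions of $\Omega$ in \S\ref{snc} did not use $E$. Let $\Lambda$ be a lattice. If $e^\alpha=1$ on $\Gamma$, then $V$ is $\C\times K$ or $\C^*\times K$, which occur in rows 8 and 12. Otherwise an element with $e^\alpha\ne1$ has a power $(2\pi in,0)$ with $n\ge1$, and $V=(\C^*\times K)/\Delta$ as in Case 4. This completes the proof of Theorem \ref{main}. \qed

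\section{Applications to Stein surfaces}

\subsection{Existence of a $\C^*$-action}

An open orbit of a unipotent algebraic group in an affine variety is the whole variety. We need the following holomorphic substitute.

\begin{lem}\label{unip}
If $G=\C^2$ acts on a Stein surface $V$ with an open orbit and $\Gamma=0$, then $V=\C^2$.
\end{lem}

\begin{proof}
Otherwise $E\ne\emptyset$. Take a closed disc $|y|\le r$ transversal to $E$. In the meromorphic coordinates $(a,b)$ it is given by a Laurent series $q(y)=\sum_{j\le k}q_jy^{-j}$ with $q_j\in\C^2$, $q_k\ne0$ and $k\ge1$. Let $f\in\cO(V)$. For every $g\in\C^2$ the function $f(g+q(y))$ is holomorphic on the whole disc. Applying the maximum principle $k+1$ times we see that
\[
f\bigl(q(y_0)+\dots+q(y_k)\bigr),\qquad 0<|y_i|\le r,
\]
is bounded by its maximum over $|y_0|=\dots=|y_k|=r$.

Fix $\tau\in\C$, and let the $1/y_i$ be the roots of $Z^{k+1}-\tau Z-R$. Their power sums of degrees $1,\dots,k-1$ vanish, and that of degree $k$ equals $k\tau$. As $R\to\infty$, all $y_i$ tend to $0$ and $\sum q(y_i)$ tends to $k\tau q_k+(k+1)q_0$. So $f$ is bounded, and hence constant, on an affine line that does not depend on $f$. This is impossible on a Stein space.
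\end{proof}

For a $\C^*$-action with generator $\delta$, a vector field $\p$ has \emph{degree} $e$ if $[\delta,\p]=e\p$.

\begin{prop}\label{cstar}
A Stein surface $V$ is almost homogeneous if and only if it carries an effective $\C^*$-action and a complete holomorphic vector field $\p$ of some degree $e\in\Z$ with $\delta\wedge\p\not\equiv0$.
\end{prop}

\begin{proof}
Such data give an action of a semidirect product $\C^*\ltimes\C$ with an open orbit.

Conversely, use Notation \ref{setup}. The surface $W$ is not compact, and $\Omega$ contains no nonconstant relatively compact holomorphic image of $\C$. So for $\eps=0$ the space $\R\Gamma$ contains no complex line, and for $\eps=1$ neither $\Lambda$ nor $\Gamma$ is a lattice. By \S\S\ref{sc}--\ref{st}, $V$ is derived from a model $M$ of rows 1--7. In row 5 there are no fixed points, so $V$ is $\C\times\C^*$ or $\C^2$.

In the other rows the flow of $Y$ lies in an algebraic group acting on $M$. Let $H$ be its Zariski closure. The connected group $H$ lifts successively to all the $M_i$ of Definition \ref{derived}. It fixes their $G$-fixed points and preserves their boundary curves. Hence it preserves every $G$-orbit and every $W_i$, and so it acts on $V$.

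In row 1, $H$ contains the flow of $\p_z$, so $V=\C^2$ by Lemma \ref{unip}. In rows 2, 3, 4, 6 and 7, $H$ contains a one-dimensional torus acting by $(\lambda^iz,\lambda^jw)$ with $i\ne0$. We take this action, made effective, and $\p=X$.
\end{proof}

\subsection{The DPD presentation}

Let $C$ be an open Riemann surface, and let $D_\pm$ be $\Q$-divisors on $C$ with discrete supports and $D_++D_-\le0$. Put
\[
\cA_{\pm n}=\cO_C(\lfloor nD_\pm\rfloor)\,u^{\pm n}\qquad(n\ge0).
\]
We let $V(C;D_+)$ and $V(C;D_+,D_-)$ be the analytic spectra over $C$ of $\bigoplus_{n\ge0}\cA_n$ and $\bigoplus_{n\in\Z}\cA_n$. Locally over $C$ these are the parabolic and the hyperbolic surfaces of \cite{FZ1}. They are normal. They are Stein, because by Cartan's Theorem A finitely many global sections generate the algebra over any compact part of $C$. Replacing $u$ by $\varphi u$ replaces $D_\pm$ by $D_\pm\pm\operatorname{div}\varphi$. Recall that an \emph{elliptic} $\C^*$-surface is a normal affine surface whose coordinate ring is positively graded, with $\C$ in degree $0$.

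\begin{lem}\label{dpd}
Up to inversion of the action, a Stein surface $V$ with an effective $\C^*$-action is elliptic, or of the form $V(C;D_+)$ or $V(C;D_+,D_-)$.
\end{lem}

\begin{proof}
We use the following results of Snow \cite{Sn} on a reductive group acting on a normal Stein space $V$. There is a quotient map $\pi:V\to C$ onto a normal Stein space, where $\cO_C$ is the sheaf of invariant functions. Each fibre is an affine variety with an algebraic action and a unique closed orbit. Locally over $C$, the space $V$ is equivariantly isomorphic to a closed analytic subset of a saturated open set in a linear representation.

If $C$ is a point, then $V$ is elliptic. Otherwise $C$ is an open Riemann surface. Invariant analytic subsets as above are cut out by homogeneous equations. Hence the sheaves $\cA_n\subseteq\pi_*\cO_V$ of functions of degree $n$ are coherent, and $V$ is the analytic spectrum of their sum. A general fibre is smooth and connected, so it is $\C$ or $\C^*$ with the standard action, possibly inverted. So we may assume that $\cA_n$ has rank $1$ for $n\ge0$ and is zero for $n<0$, or else that it has rank $1$ for all $n$.

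We now argue as in \cite{FZ1}. Choose a nonzero section $u$ of $\cA_1$, and put
\[
D_\pm(p)=\min_F\ \frac{\pm\ord_Fu}{\ord_Ft_p},
\]
where $F$ runs through the components of $\pi^{-1}(p)$ and $t_p$ is a local parameter at $p$. By normality the nonzero sheaves $\cA_{\pm n}$ equal $\cO_C(\lfloor nD_\pm\rfloor)u^{\pm n}$.
\end{proof}

\begin{nota}\label{fib}
Let $m(p)$ be the denominator of $D_+(p)$. Put $\ell(p)=-D_+(p)-D_-(p)$ in the hyperbolic case and $\ell(p)=0$ in the parabolic case. Let $V^+$ be the complement of the common zero set of the functions of positive degree.

By \cite[Sections 3 and 4]{FZ1}, $V^+$ contains exactly one orbit $O_p^+$ over each $p\in C$, with stabilizer of order $m(p)$. In the parabolic case $V\setminus V^+$ is the curve of fixed points. In the hyperbolic case it is the union of the closures of orbits $O_p^-$, one for each $p$ with $\ell(p)>0$. Such a closure is an affine line and contains one fixed point. Near the fibre over $p$ the surface is toric in the coordinates $(t_p,u)$. The order of $t_p^ju^n$ along $O_p^\pm$ is a positive multiple of $j\pm nD_\pm(p)$.

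In the elliptic case $V^+$ is the complement of the vertex. There we let $C$ be the projective curve $V^+/\C^*$, and $D_+$ a $\Q$-divisor with coordinate ring $\bigoplus_{n\ge0}H^0(C,\cO_C(\lfloor nD_+\rfloor))u^n$; see \cite[Section 2]{FZ1}.
\end{nota}

\subsection{Complete homogeneous vector fields}

\begin{lem}\label{unif}
Let $V$ and $\p$ be as in Proposition \ref{cstar}, with $e\ge0$ in the hyperbolic case. Then the open orbit $\Omega$ of $\C^*\ltimes\C$ is the part of $V^+$ over an open set $C^\circ\subseteq C$ with discrete complement. Moreover $\Omega=(\C\times\C^*)/\Delta$, where in coordinates $(s,v)$ we have $\delta=v\p_v$ and, up to a constant factor, $\p=v^e\p_s$. The group $\Delta$ is generated by one of the following sets of maps.
\begin{enumerate}
\item[(A)] $(\zeta s,\zeta^{e'}v)$, where $\zeta$ is a primitive $d$-th root of unity and $ee'\equiv1\bmod d$.
\item[(B)] $(s+2\pi i,\eta v)$, where $\eta^e=1$.
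\item[(C)] $(s+2\pi i,v)$ and $(-s,-v)$, where $e$ is odd.
\end{enumerate}
If $V$ is not elliptic, then $(C,D_+)$ is Euclidean.
\end{lem}

\begin{proof}
Identify the group with $\C\times\C^*$ so that $v\p_v$ and $v^e\p_s$ generate the left translations. Then $\Delta$ is a discrete group of right translations $(s,v)\mapsto(\eta^es+\tau,\eta v)$. It acts faithfully on the $s$-line, because the $\C^*$-action is effective.

The set $V\setminus V^+$ does not meet $\Omega$. In the elliptic and parabolic cases it consists of $\C^*$-fixed points, and in the hyperbolic case it is defined by a $\p$-stable ideal. The set $V^+\setminus\Omega$ is analytic and $\C^*$-stable, which gives the first claim. The $\Delta$-orbits on the $s$-line are the fibres of the induced holomorphic map $\C\to C^\circ$, so they are closed and discrete.

The translations of the $s$-line contained in $\Delta$ do not form a lattice. Otherwise $\Omega$ would contain a compact curve if $e\ne0$, and would be a quotient of $\C^2$ by a group of rank $3$ if $e=0$. So $\Delta$ acts on the line as a finite cyclic group, as a group of translations isomorphic to $\Z$, or as an infinite dihedral group. In the first case faithfulness gives $\eta=\zeta^{e'}$ with $\eta^e=\zeta$. In the last case the generating involutions have $\eta^2=1$ and $\eta^e=-1$. An affine change of $s$ now gives (A)--(C).

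In (A) we have $C^\circ=\C$, with at most one point where $m(p)>1$. In (B) we have $C^\circ=\C^*$, with no such point. In (C) we have $C^\circ=\C$, with two such points, both with $m(p)=2$. Every point of $C\setminus C^\circ$ fills an end of $C^\circ$. If $C$ is open, then either $C=C^\circ$, or $C=\C$ in case (B). So the pair is Euclidean.
\end{proof}

\begin{thm}\label{pairs}
Let $V=V(C;D_+)$ or $V(C;D_+,D_-)$, and let $e\ge1$. A nonzero holomorphic vector field $\p$ of degree $e$ on $V$ is complete if and only if one of the following holds, up to a constant factor and for a suitable choice of $u$ and of a coordinate $t$ on $C$.
\begin{enumerate}
\item[(A)] $C=\C$, $D_+=-\frac{e'}d[0]$ with $ee'-1=kd$, $k\in\Z$, and
\[
\p=t^ku^e(d\cdot t\p_t-e'u\p_u).
\]
\item[(B)] $C=\C^*$ or $C=\C$, the divisor $D_+$ vanishes on $\C^*$, and for some $j\in\Z$
\[
\p=t^ju^e(e\,t\p_t-j\,u\p_u).
\]
\item[(C)] $C=\C$, $D_+=-\frac12[1]-\frac12[-1]$, $e$ is odd, and
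\[
\p=(t^2-1)^{(e-1)/2}u^e\bigl((t^2-1)\p_t-tu\p_u\bigr).
\]
\end{enumerate}
Put $C^\circ=\C^*$ in case {\rm (B)} and $C^\circ=\C$ otherwise. The field given by one of these formulas is holomorphic on $V$ if and only if
\begin{equation}\label{ineq}
e\,m(p)\,\ell(p)\ge1\qquad\text{for all }p\in C^\circ\text{ with }\ell(p)>0
\end{equation}
and, in case {\rm (B)} with $C=\C$, also $j+eD_+(0)\ge0$.
\end{thm}

\begin{proof}
Let $\p$ be complete. It is not collinear with $\delta$, since $u^{e+1}\p_u$ is not complete on a general fibre. So Lemma \ref{unif} applies. In its three cases we take the $\Delta$-invariant functions
\[
(t,u)=(s^d,\ vs^{-e'}),\qquad \bigl(\exp s,\ v\exp(-js/e)\bigr),\qquad (\cosh s,\ v/\sinh s),
\]
where $\eta=\exp(2\pi ij/e)$ in the second. As $v$ has no zeros on $\C\times\C^*$, the divisor $D_+$ has the stated form on $C^\circ$. The field $v^e\p_s$ becomes a constant multiple of the stated one. In case (B) with $C=\C$ we choose the sign of $s$ so that the added point is $t=0$. Then $u$ is meromorphic over this point too, because $\p t=e\,t^{j+1}u^e$ is holomorphic.

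We turn to holomorphy. The stated fields are holomorphic and complete on the part $\Omega$ of $V^+$ over $C^\circ$, since they lift to multiples of $v^e\p_s$. In the parabolic case they are also holomorphic at general points of the fixed curve. By normality it remains to examine the curves $O_p^-$, and $O_0^+$ in case (B).

Let $F$ be an invariant prime divisor of a toric surface, $\chi$ a monomial, and $\xi\ne0$ an element of the Lie algebra of the torus. Then $\chi\xi$ has order $\ord_F\chi$ along $F$, unless $\xi$ vanishes on $F$. In that case the order is $\ord_F\chi+1$.

Let $p\in C^\circ$ with $\ell(p)>0$. Choose $s_0$ over $p$ and put $\sigma=s-s_0$. The function $\sigma^{m(p)}$ is a local parameter at $p$, and $v$ has order $0$ along $O_p^+$. By Notation \ref{fib}, along $O_p^-$ we have $\ord v=m(p)\ell(p)\ord\sigma>0$. So $\sigma\p_\sigma$ does not vanish on $O_p^-$. Hence $v^e\p_s=(v^e/\sigma)\,\sigma\p_\sigma$ is holomorphic there if and only if $e\,m(p)\ell(p)\ge1$.

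In case (B) with $C=\C$, put $\chi=t^ju^e$ and $\xi=et\p_t-ju\p_u$. As $\xi\chi=0$, the field $\xi$ vanishes on a component $F$ over $0$ exactly when $\ord_F\chi=0$. So $\p$ is holomorphic along $F$ if and only if $\ord_F\chi\ge0$, and it then vanishes on $F$. For $O_0^+$ this condition reads $j+eD_+(0)\ge0$. It implies the condition $j-eD_-(0)\ge0$ for $O_0^-$.

Finally, suppose that a stated field is holomorphic on $V$. It is complete on $\Omega$, so its local flow preserves $V\setminus\Omega$. It vanishes on the fixed curve, because $e>0$, and on the fibre over $0$ in case (B). The closure of $O_p^-$ is a line with a coordinate of negative degree, and a field of positive degree on such a line is constant. So every trajectory is defined for all complex times.
\end{proof}

\subsection{The classification}

A finite subgroup of $\mathrm{GL}_2(\C)$ is \emph{small} if it contains no pseudo-reflections, and \emph{monomial} if its elements are diagonal or antidiagonal.

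\begin{thm}\label{stein}
A normal Stein surface is almost homogeneous if and only if it is biholomorphic to one of the following.
\begin{enumerate}
\item[(a)] $\C^2/H$, where $H$ is a small finite monomial group.
\item[(b)] $V(C;D_+)$, where $(C,D_+)$ is Euclidean.
\item[(c)] $V(C;D_+,D_-)$, where $(C,D_+)$ is Euclidean and the nonzero coefficients of $D_++D_-$ are bounded away from $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V$ be almost homogeneous, and choose $\delta,\p$ by Proposition \ref{cstar}. In the hyperbolic case we may invert the action to get $e\ge0$. If $V$ is not elliptic, then $(C,D_+)$ is Euclidean by Lemmas \ref{dpd} and \ref{unif}. The computation giving \eqref{ineq} is valid for $e=0$ as well, and then forces $\ell=0$ on $C^\circ$. Since $C\setminus C^\circ$ has at most one point, we get (b) or (c).

Let $V$ be elliptic. By Lemma \ref{unif}, $C=\pP^1$, and $\{D_+\}$ is supported either in at most two points, or in three points with denominators $2,2,n$. In the first case $V$ is toric, so $V=\C^2/H$ with $H$ small and diagonal.

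In the second case consider the dihedral covering $\pP^1\to C$ with branching orders $2,2,n$. The pullback of $D_+$ is integral, of some degree $k>0$. It defines the cone $\C^2/\Z_k$, which covers $V$ without ramification off the vertex. Thus $\C^2\setminus\{0\}\to V^+$ is the universal covering. Its group $H$ is finite, acts freely and commutes with the homotheties, so it is linear and small. The image of $H$ in $\mathrm{PGL}_2(\C)$ is dihedral, so $H$ preserves a pair of lines. This gives (a).

Conversely, in (b) and (c) Theorem \ref{pairs} provides a complete field for all large $e$ in a suitable arithmetic progression. In (a), if $H$ is diagonal, then $V$ is toric. Otherwise let $H'$ be the diagonal subgroup, of index $2$, and let $\chi$ be the character by which $H$ acts on the monomial $xy$. An antidiagonal matrix with $\chi=1$ is a reflection, so $\ker\chi\subseteq H'$. Hence the nontrivial character of $H/H'$ equals $\chi^k$ for some $k\ge1$. The field
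\[
(xy)^k(x\p_x-y\p_y)
\]
is then $H$-invariant. It is homogeneous, and it is complete because it kills $xy$. So Proposition \ref{cstar} applies.
\end{proof}

\begin{cor}\label{alg}
An almost homogeneous Stein surface $V$ is biholomorphic to an affine algebraic surface if and only if $H^2(V,\Z)$ has finite rank.
\end{cor}

\begin{proof}
The condition is clearly necessary. The surfaces in Theorem \ref{stein} are affine, except possibly those in (c) for which $\ell$ has infinite support. Suppose that $V$ is one of the latter and that $\operatorname{Pic}V=H^2(V,\Z)$ has finite rank. The closures $F_p$ of the orbits $O_p^-$ are $\Q$-Cartier. So some nonzero finite sum $\sum n_pF_p$ is the divisor of a meromorphic function $f$.

The function $f(\lambda.q)/f(q)$ is holomorphic and has no zeros on $\C^*\times V$. Its winding number in $\lambda$ is therefore independent of $q$. Near the fixed point of $F_p$, the function $f$ is a unit times a monomial of order $0$ along $O_p^+$ and of order $n_p$ along $O_p^-$. The winding number at this point is the degree of the monomial, which vanishes exactly when $n_p=0$. But some $n_p$ vanish and some do not, a contradiction.
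\end{proof}

\section{Concluding remarks. Examples}

\begin{rem}\label{recover}
Let $V$ be an affine hyperbolic $\C^*$-surface, and let $\p\ne0$ be a locally nilpotent derivation of degree $e\ge1$. Its general trajectories are affine lines. In cases (B) and (C) of Theorem \ref{pairs} the general trajectories are periodic, so we are in case (A). The coordinate $t$ is an algebraic one, and $u$ is rational because $\p t=d\cdot t^{k+1}u^e$ is regular. Thus (A) and \eqref{ineq} are exactly the conditions (i)--(iii) of \cite[Theorem 3.22]{FZ2}.
\end{rem}

\begin{exa}
\emph{Kleinian surfaces.} For $n\ge4$ the surface $x^2+y^2z+z^{n-1}=0$ is the quotient of $\C^2$ by a binary dihedral group. So it is almost homogeneous. Its singular point is not a cyclic quotient singularity. Hence no algebraic group acts on it with an open orbit \cite[Lemma 1.4 and Proposition 2.10]{FZ2}.

On the other hand, no almost homogeneous Stein surface has a singular point of type $E_6$, $E_7$ or $E_8$. Indeed, by Theorem \ref{stein} its local fundamental groups have commutative subgroups of index at most $2$.
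\end{exa}

\begin{exa}
\emph{Non-algebraic surfaces.} Let $f\ne0$ be an entire function with infinitely many zeros. The surface $uv=f(t)$ is $V(\C;0,-\operatorname{div}f)$, and $u\p_t+f'(t)\p_v$ is a complete field of degree $1$ on it. By the proof of Corollary \ref{alg} it is not biholomorphic to an affine surface.
\end{exa}

\begin{exa}
\emph{The bound in Theorem \ref{stein}{\rm (c)}.} On an affine hyperbolic surface, the existence of a locally nilpotent derivation of positive degree depends only on $(C,D_+)$ \cite[Corollary 3.23]{FZ2}. The analogue for complete fields on Stein surfaces is false. Take $C=\C$, $D_+=0$ and $D_-=-\sum_{k\ge1}\frac1k[k]$. Then \eqref{ineq} fails for every $e$, so this surface has no nonzero complete field of positive degree.
\end{exa}

\begin{rem}
A surface may carry several actions and so may occur more than once in Theorems \ref{main} and \ref{stein}, as already happens in the algebraic list. We do not decide when two of the listed surfaces are biholomorphic.
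\end{rem}

\end{document}
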